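# A short proof of the limit theorem for the two-star random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Xu determined the limit law of the number of edges in the ferromagnetic two-star exponential random graph model in the uniqueness regime, at phase coexistence, and at the critical point. We give one short, elementary proof for all three cases. We condition the usual auxiliary field on its mean and integrate by parts. This yields a single formula for the logarithmic derivative of the density of that mean, from which the three limit laws can be read off. The same estimates also give the two theorems of Mukherjee and Xu on the degrees.

## 1. Introduction

### The theorem

For a simple graph $G$ on $\{1,\dots,n\}$, let $d_1,\dots,d_n$ be the degrees, $E(G)$ the number of edges, $\bar d=2E(G)/n$ the average degree, and $T(G)=\sum_i\binom{d_i}2$ the number of two-stars. The two-star model with parameters $\omega_1>0$ and $\omega_2\in\mathbb R$ is

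$$
\mathbb P(G)\propto\exp\Big\{\Big(\omega_2+\frac{\omega_1}{n-1}\Big)E(G)+\frac{\omega_1}{n-1}T(G)\Big\}.
$$

Put $\theta=\omega_1/4$, $\beta=(\omega_1+\omega_2)/2$ and

$$\psi(s)=\tanh(2\theta s+\beta).$$

If $\beta\ne0$, let $t$ be the fixed point of $\psi$ that has the sign of $\beta$. If $\beta=0$, let $t$ be the largest fixed point. Set

$$
p=\frac{1+t}2,\qquad v=1-t^2,
$$

and, unless $(\theta,\beta)=(\frac12,0)$,

$$
\mu=\frac{\theta tv}{(1-\theta v)(1-2\theta v)},\qquad \sigma^2=\frac{v}{2(1-2\theta v)}.
$$

**Theorem 1** (Mukherjee and Xu [1, Theorem 1.4]). *As $n\to\infty$, the following hold.*

**(a)** *If $\beta\neq0$, or if $\beta=0$ and $\theta<\frac12$, then $\bar d-(n-1)p\Rightarrow N(-\mu,\sigma^2)$.*

**(b)** *If $\beta=0$ and $\theta>\frac12$, then $\mathbb P(E(G)>n^2/4)\to\frac12$. Conditionally on this event, $\bar d-(n-1)p\Rightarrow N(-\mu,\sigma^2)$.*

**(c)** *If $\beta=0$ and $\theta=\frac12$, then $2\sqrt n\,\big(2E(G)/n^2-\frac12\big)\Rightarrow\zeta$, where $\zeta$ has density proportional to $e^{-z^2/2-z^4/24}$.*

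This statement corrects two misprints in the arXiv version of [1]. There, (a) and (b) are displayed for $n(2E(G)/n^2-p)=\bar d-np$, and the mean in (b) is displayed as $+\mu$. The form above is the one derived in the proof in [1, §2.2]. It is equivalent to

$$n\big(2E(G)/n^2-p\big)\Rightarrow N(-\mu-p,\sigma^2).$$

The extra $-p$ is necessary: for $\beta=0$ and $\theta<\frac12$, complementing the graph shows that the left side is symmetric about $-\frac12$.

### Previous work

Park and Newman [2] analysed the model non-rigorously through a Hubbard–Stratonovich auxiliary field. The proof in [1] uses the same field and compares its $n$-dimensional law with explicit reference laws.

- Part (a) takes exponential tail estimates, an exchangeable-pair bound, two successive contiguity arguments, and Le Cam's third lemma.
- Part (b) also takes a three-step argument over orthants, to show that all coordinates of the field have the same sign.
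- Part (c) takes a new reference law, new tail and moment estimates, and a second exchangeable-pair argument.

Later work treats other and more general exponential random graph models. Non-critical central limit theorems, centred at the expectation, are due to Bianchi, Collet and Magnanini [3], Fang, Liu, Shao and Zhao [4], Winstein [5], and Satyaki Mukherjee and Winstein [6]. Fang, Liu, Su and Wang [7] computed the asymptotic mean in the subcritical region, using higher-order concentration inequalities.

In 2026, Liu, Shao, Shi and Xu [8] settled the critical edge–triangle model, and Miao and Zhao [9] treated general single-phase critical points. The result of [9] contains (c), with a rate of convergence. Its proof uses contracting auxiliary kernels, cumulant bounds for conditional rows of the adjacency matrix, and Stein's method. To our knowledge, [1] remains the only proof of all of Theorem 1.

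### What is new

The new contribution is the proof. We keep the auxiliary field and need none of the other tools just listed. We estimate only the one-dimensional density of the mean of the field, in three steps.

1. Global minimality in the mean-field problem gives a bound on the secant slopes of $\psi$ (Lemma 2). This bound does not degenerate at the critical point or at coexistence.
2. Integration by parts turns that bound into all the required moments of the field, given its mean (Lemma 3).
3. These moments give the logarithmic derivative of the density of the mean (Proposition 4).

These three steps make no distinction between the regimes. The proof of Theorem 1, in §§2–4, uses only calculus and the basic convergence theorems of probability. Unlike much of the later work, it is specific to two-stars, and we do not claim rates. Section 5 is a supplement that derives the other two theorems of [1].

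**Notation.** Throughout, $n\ge3$ and $|\cdot|$ is the Euclidean norm. A bar denotes the average of the coordinates of a vector. Constants $C$ and those in $O(\cdot)$ depend only on $\theta$, $\beta$ and the order of any moment involved.

## 2. Preliminaries

### The mean-field potential

Let $q(s)=\theta s^2-\log\cosh(2\theta s+\beta)$, so that $q'(s)=2\theta(s-\psi(s))$. We need two facts.

- The set of global minimizers of $q$ is $\mathcal M=\{t\}$ in cases (a) and (c), and $\mathcal M=\{t,-t\}$ with $t>0$ in case (b).
- We have $\psi'(t)=2\theta v\le1$, with equality only in case (c).

To check them, assume $\beta\ge0$ by symmetry. On $[0,\infty)$ the function $\psi(s)-s$ is strictly concave, is nonnegative at $0$, and tends to $-\infty$. If $\beta=0$ and $\theta\le\frac12$, it is negative for $s>0$, so $t=0$ and $\psi'(t)=2\theta$. Otherwise it is positive for small $s>0$, so it has exactly one positive zero $t$, and its slope there is negative. In both cases $t$ is the unique minimizer of $q$ on $[0,\infty)$. Finally, $q(-s)\ge q(s)$ for $s>0$, with equality exactly when $\beta=0$.

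### The auxiliary field

This step is standard [1, 2]. Ellis and Newman [10] used the same smoothing for the Curie–Weiss model.

Let $Y_{ij}=1$ if $ij$ is an edge and $Y_{ij}=-1$ otherwise. Put

$$x_i=\frac1{n-1}\sum_{j\ne i}Y_{ij}=\frac{2d_i}{n-1}-1 .$$

Since $T(G)+E(G)=\frac12\sum_i d_i^2$, we have

$$\mathbb P(G)\propto\exp\Big\{\frac{\theta(n-1)}2|x|^2+\beta\sum_{i<j}Y_{ij}\Big\}.$$

Let $W$ be a standard Gaussian vector in $\mathbb R^n$, independent of $G$, and define

$$\phi=x+\frac{W}{\sqrt{\theta(n-1)}}.\tag{1}$$

The joint density of $(Y,\phi)$ is proportional to

$$\exp\Big\{-\frac{\theta(n-1)}2|\phi|^2+\sum_{i<j}Y_{ij}\big(\beta+\theta(\phi_i+\phi_j)\big)\Big\}.$$

Summing over $Y$ shows that $\phi$ has density $e^{-F}/Z$, where

$$
F(\phi)=\sum_{i<j}\Big[\frac\theta4(\phi_i-\phi_j)^2+q\Big(\frac{\phi_i+\phi_j}2\Big)-q(t)\Big]\ \ge 0.\tag{2}
$$

The only global information we need about $\phi$ is a law of large numbers.

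**Lemma 1.** $\operatorname{dist}(\bar\phi,\mathcal M)\to0$ *in probability.*

*Proof.* On the cube $[t,t+1/n]^n$ each summand in (2) is $O(n^{-2})$, so $Z\ge e^{-C}n^{-n}$. On all of $\mathbb R^n$, each summand is at least $\frac\theta4(\phi_i^2+\phi_j^2)-C$, because $\log\cosh y\le|y|$. Hence $F/2\ge F/(n-1)\ge\frac\theta4|\phi|^2-Cn$. By Jensen's inequality,

$$e^{\mathbb EF/2}\le\mathbb Ee^{F/2}=\frac1Z\int e^{-F/2}\le(Cn)^n .$$

Thus $\mathbb EF=o(n^2)$. By exchangeability,

$$\mathbb E(\phi_1-\phi_2)^2\to0,\qquad \mathbb E\Big[q\Big(\frac{\phi_1+\phi_2}2\Big)-q(t)\Big]\to0 .$$

The first limit and the triangle inequality give $\frac12(\phi_1+\phi_2)-\bar\phi\to0$ in $L^2$. Since $q$ is continuous and tends to infinity at infinity, the second limit shows that $\frac12(\phi_1+\phi_2)$ approaches $\mathcal M$ in probability. ∎

## 3. The field given its mean

Write $\phi=s\mathbf 1+u$, where $s=\bar\phi$ and $u$ lies in the hyperplane $H=\{u:\sum_iu_i=0\}$. Let $\mathbb E_s$ denote expectation given $\bar\phi=s$, and let $\|\cdot\|_k$ be the corresponding $L^k$ norm. Under $\mathbb E_s$ the vector $u$ has density proportional to $e^{-F(s\mathbf 1+u)}$ on $H$. It is exchangeable, so $\mathbb E_su_1=0$. For $u\in H$,

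$$
\sum_{i<j}(u_i+u_j)=0,\qquad \sum_{i<j}(u_i+u_j)^2=(n-2)|u|^2,\qquad \sum_{i<j}(u_i+u_j)^3=(n-4)\sum_iu_i^3.\tag{3}
$$

Define

$$g(y)=g_s(y)=\psi(s+y/2)-\psi(s).$$

This function is strictly increasing and vanishes at $0$. It and each of its derivatives are bounded uniformly in $s$ and $y$. Differentiating (2) gives

$$
\partial_iF=\theta(n-1)(s-\psi(s))+b_i,\qquad b_i:=\theta\sum_{j\ne i}\big[u_i-g(u_i+u_j)\big].\tag{4}
$$

By (2), $F\ge\theta n|u|^2/4$, so we may integrate by parts on $H$. If $\xi:H\to H$ is smooth, and $\xi$ and its first derivatives grow at most polynomially, then

$$\mathbb E_s[\xi\cdot b]=\mathbb E_s[\operatorname{div}_H\xi].\tag{5}$$

The first term of (4) has dropped out because $\xi\perp\mathbf 1$.

The function $F$ need not be convex on $H$. The following inequality takes the place of convexity.

**Lemma 2.** *There are $c\in(0,1)$ and $\delta>0$ such that*

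$$y\,g_s(y)\le c\,y^2\qquad\text{for all }y\in\mathbb R\text{ and all }s\in I:=[t-\delta,t+\delta].$$

*Proof.* Let $y\ne0$. Since $g_t$ is strictly increasing, $g_t(0)=0$, and $t=\psi(t)$ is a global minimizer of $q$,

$$y\,g_t(y)<\int_0^{2y}g_t(z)\,dz=y^2-\frac{q(t+y)-q(t)}\theta\le y^2 .$$

Also $g_t'(0)=\psi'(t)/2\le\frac12$. So the continuous function $(s,y)\mapsto g_s(y)/y$, defined as $g_s'(0)$ at $y=0$, is less than $1$ when $s=t$. For $|y|\ge4$ and any $s$ it is at most $\frac12$, because $|g_s|\le2$. Compactness of $[-4,4]$ finishes the proof. ∎

From now on $s\in I$, and all estimates are uniform in $s\in I$. Put

$$a=a(s)=\theta\big(1-g_s'(0)\big)=\theta\big(1-\psi'(s)/2\big),\qquad w=\Big(1,-\frac1{n-1},\dots,-\frac1{n-1}\Big)\in H.$$

Lemma 2 gives $a\ge\theta(1-c)>0$. Write $\partial_w$ for the derivative in the direction $w$.

**Lemma 3.** *For every even $k\geq 2$, we have $\mathbb E_s|u|^k=O(1)$ and $\|u_1\|_k=O(n^{-1/2})$. Moreover, uniformly over polynomials $h$ on $H$,*

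$$na\,\mathbb E_s[u_1h]=\mathbb E_s[\partial_wh]+O(\|h\|_2).\tag{6}$$

*Proof.* We apply (5) first in the radial direction and then in the direction $w$.

By Lemma 2 and (3),

$$
u\cdot b=\theta(n-1)|u|^2-\theta\sum_{i<j}(u_i+u_j)\,g(u_i+u_j)\ \ge\ \theta(1-c)(n-1)|u|^2.\tag{7}
$$

For $k=0,2,4,\dots$, take $\xi=|u|^ku$ in (5). This gives

$$\theta(1-c)(n-1)\,\mathbb E_s|u|^{k+2}\le(n-1+k)\,\mathbb E_s|u|^k,$$

and the first claim follows by induction.

Since $\sum_ju_j=0$, Taylor's formula gives $\sum_{j=1}^ng(y+u_j)=ng(y)+O(|u|^2)$ for every $y$. Taking $y=u_i$, we get

$$b_i=\theta(n-1)\big(u_i-g(u_i)\big)+O(1+|u|^2).$$

Taking $y=0$, we get $\sum_ig(u_i)=O(|u|^2)$, and hence $\bar b=O(1+|u|^2)$. Therefore

$$w\cdot b=\frac n{n-1}(b_1-\bar b)=\theta n\big(u_1-g(u_1)\big)+O(1+|u|^2).\tag{8}$$

Take $\xi=u_1^{k-1}w$ in (5), and write $M=\|u_1\|_k$. By (8), Lemma 2, Hölder's inequality and the first claim,

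$$\theta(1-c)\,nM^k\le(k-1)M^{k-2}+CM^{k-1}.$$

Thus $nM^2\le C(1+M)$, which gives $M=O(n^{-1/2})$.

Finally, $g(u_1)=g'(0)u_1+O(u_1^2)$, so (8) becomes

$$w\cdot b=na\,u_1+O(1+|u|^2+nu_1^2).$$

By the first two claims, the error term has bounded $L^2$ norm. Taking $\xi=hw$ in (5) and applying the Cauchy–Schwarz inequality proves (6). ∎

**Proposition 4.** *Let $\rho_n$ be the density of $\bar\phi$, and let $\kappa=\psi''/(4-2\psi')$. Uniformly for $s\in I$,*

$$
(\log\rho_n)'(s)=-\theta n(n-1)\big(s-\psi(s)\big)+\big(n+O(\sqrt n)\big)\,\kappa(s)+O(1).\tag{9}
$$

*Proof.* Differentiate $\rho_n(s)\propto\int_He^{-F(s\mathbf 1+u)}\,du$ under the integral sign. This gives the classical mean-force identity (cf. Kirkwood [11]), which by (4) reads

$$
(\log\rho_n)'(s)=-\mathbb E_s\sum_i\partial_iF=-\theta n(n-1)\big(s-\psi(s)\big)+2\theta\,\mathbb E_s\sum_{i<j}g(u_i+u_j).
$$

Expand $g$ to third order at $0$ and use (3). The last term becomes

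$$\theta g''(0)\,n(n-2)\,\mathbb E_su_1^2+O\big(n^2|\mathbb E_su_1^3|+n^2\,\mathbb E_su_1^4\big).$$

Lemma 3, with $h=u_1$ and $h=u_1^2$ in (6), gives

$$na\,\mathbb E_su_1^2=1+O(n^{-1/2}),\qquad na\,\mathbb E_su_1^3=O(n^{-1}),\qquad \mathbb E_su_1^4=O(n^{-2}).$$

Since $\theta g''(0)/a=\kappa(s)$, formula (9) follows. ∎

## 4. Proof of Theorem 1

### The limit law of $\bar\phi$

Let $r=n$ in cases (a) and (b), and $r=\sqrt n$ in case (c). Given $\bar\phi\in I$, the variable $r(\bar\phi-t)$ has density proportional to

$$
\mathbf 1_{\{|z|\le r\delta\}}\exp\Big(\int_0^z\ell_n\Big),\qquad\text{where }\ \ell_n(z)=\frac1r(\log\rho_n)'\Big(t+\frac zr\Big).\tag{10}
$$

In cases (a) and (b), we have $s-\psi(s)\sim(1-2\theta v)(s-t)$ as $s\to t$. Also $\psi''(t)=-8\theta^2tv$, so $\kappa(t)=-2\theta^2tv/(1-\theta v)$. In case (c), we have $t=0$ and $\psi=\tanh$, so $s-\psi(s)\sim s^3/3$ and $\kappa(s)\sim-s$. Hence (9) gives, locally uniformly in $z$,

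$$
\ell_n(z)\to\ell(z):=\begin{cases}-\theta(1-2\theta v)(z+2\mu)&\text{in cases (a) and (b)},\\[2pt] -z^3/6-z&\text{in case (c)}.\end{cases}
$$

After decreasing $\delta$, formula (9) also gives an $\varepsilon>0$ such that, for large $n$,

$$\operatorname{sgn}(z)\,\ell_n(z)\le C-\varepsilon|z|\qquad\text{for }|z|\le r\delta.$$

Indeed, in cases (a) and (b), the first term of (9) supplies $-\varepsilon|z|$ and the other two contribute $O(1)$. In case (c), the second term supplies $-\varepsilon|z|$, the first has the sign of $-z$, and the third contributes $O(1)$.

The functions (10) are therefore dominated by $e^{C|z|-\varepsilon z^2/2}$. By dominated convergence, conditionally on $\bar\phi\in I$,

$$
r(\bar\phi-t)\Rightarrow\begin{cases}N\Big(-2\mu,\dfrac1{\theta(1-2\theta v)}\Big)&\text{in cases (a) and (b)},\\[6pt] \zeta&\text{in case (c)}.\end{cases}\tag{11}
$$

### Returning to the graph

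By (1), $\bar\phi=\bar x+\gamma$, where $\gamma\sim N\big(0,\frac1{\theta n(n-1)}\big)$ is independent of $G$.

**Case (a).** By Lemma 1, $\mathbb P(\bar\phi\in I)\to1$, so (11) holds without conditioning. Divide the characteristic function of $n(\bar\phi-t)$ by that of $n\gamma$. This gives

$$n(\bar x-t)\Rightarrow N\Big(-2\mu,\ \frac1{\theta(1-2\theta v)}-\frac1\theta\Big)=N(-2\mu,4\sigma^2).$$

Since $\bar d-(n-1)p=\frac{n-1}2(\bar x-t)$, part (a) follows.

**Case (b).** We may assume $\delta<t$. By Lemma 1 and the symmetry $\phi\mapsto-\phi$, we have $\mathbb P(\bar\phi\in I)\to\frac12$. Let

$$A=\{E(G)>n^2/4\}=\{\bar x>1/(n-1)\}.$$

By Lemma 1 and $\gamma\to0$, the events $A$ and $\{\bar\phi\in I\}$ differ by an event of probability $o(1)$. Thus $\mathbb P(A)\to\frac12$, and (11) holds conditionally on $A$. Given $A$, the noise $\gamma$ keeps its law and is still independent of $G$. We conclude as in case (a).

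**Case (c).** Again (11) holds without conditioning. Since $\sqrt n\,\gamma\to0$ in probability, $\sqrt n\,\bar x\Rightarrow\zeta$. Finally, $\bar x=2\big(2E(G)/n^2-\frac12\big)+O(1/n)$.

This completes the proof of Theorem 1. ∎

## 5. Supplement: the degrees

The two remaining theorems of [1] follow from the same estimates. Put

$$D_i=x_i-\bar x=\frac{2(d_i-\bar d)}{n-1},\qquad \tau=\frac v{1-\theta v}=\frac1{a(t)}-\frac1\theta .$$

**Theorem 2** (Mukherjee and Xu [1]). *For all $\theta>0$ and $\beta\in\mathbb R$:*

**(i)** $\sqrt n\,\big(\frac4{n^2}\sum_i(d_i-\bar d)^2-\tau\big)\Rightarrow N(0,2\tau^2)$.

**(ii)** *The linear interpolation of the points $\big(k/n,\sum_{i\le k}D_i\big)$, $0\le k\le n$, converges in law in $C[0,1]$ to $\sqrt\tau$ times a Brownian bridge.*

The statement of (ii) in the arXiv version of [1] omits the factor $2$ in $D_i$. The simulation there includes it.

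*Proof of (i).* Fix $s\in I$ and let $U=\sum_iu_i^3$. We first bound $U$ by taking $h=u_1^2U$ in (6). We have

$$\partial_wh=2u_1U+3u_1^2\sum_iw_iu_i^2.$$

Exchangeability gives $\mathbb E_s[u_1U]=0$ and $n\,\mathbb E_s[u_1h]=\mathbb E_sU^2$. Since $\sum_i|w_i|=2$, Lemma 3 gives $\mathbb E_s[\partial_wh]=O(n^{-2})$ and $\|h\|_2=O(n^{-3/2})$. Therefore $\|U\|_2=O(n^{-3/4})$.

Expanding $g$ in the equality in (7) and using (3), we get

$$u\cdot b=na|u|^2+O\Big(|u|^2+n|U|+n\sum_iu_i^4\Big).$$

The error term has $L^1$ norm $O(n^{1/4})$. Let $V=\sqrt n\,(a|u|^2-1)$, and apply (5) to the real and imaginary parts of $\xi=e^{\mathrm i\lambda V}u$:

$$
\mathbb E_s\big[e^{\mathrm i\lambda V}(n+\sqrt n\,V)\big]+O(n^{1/4})=\mathbb E_s\big[e^{\mathrm i\lambda V}\big(n-1+2\mathrm i\lambda(\sqrt n+V)\big)\big].
$$

Solving for $\mathbb E_s[Ve^{\mathrm i\lambda V}]$ shows that $\chi(\lambda)=\mathbb E_se^{\mathrm i\lambda V}$ satisfies $\chi'(\lambda)=-2\lambda\chi(\lambda)+o(1)$, uniformly for $s\in I$ and bounded $\lambda$. Hence $\chi(\lambda)\to e^{-\lambda^2}$ uniformly in $s\in I$. (This is the Stein–Tikhomirov device.)

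Now average over $s$, using Lemma 1. In case (b), also use the symmetry $\phi\mapsto-\phi$ and the fact that $a=\theta(1-\psi'/2)$ is an even function when $\beta=0$. We obtain

$$\sqrt n\,\big(a(\bar\phi)|u|^2-1\big)\Rightarrow N(0,2).$$

By (11), $a(\bar\phi)=a(t)+O_P(1/n)$; in case (c) this uses $a'(0)=0$. Therefore

$$\sqrt n\,\big(|u|^2-\tau-1/\theta\big)\Rightarrow N\big(0,\,2(\tau+1/\theta)^2\big).\tag{12}$$

It remains to remove the noise. By (1), $u=D+\eta$, where $\sqrt{\theta(n-1)}\,\eta$ is a standard Gaussian vector in $H$ independent of $G$. Given $G$, choose an orthonormal basis of $H$ in which $D$ is a nonnegative multiple of the first vector. The coordinates $Z_1,\dots,Z_{n-1}$ of $\sqrt{\theta(n-1)}\,\eta$ in this basis are i.i.d. standard normal and independent of $G$, and

$$|u|^2=|D|^2+\frac{2|D|Z_1}{\sqrt{\theta(n-1)}}+\frac1{\theta(n-1)}\sum_{j}Z_j^2 .$$

Since $|D|\le|u|+|\eta|=O_P(1)$, this identity and (12) give $|D|^2\to\tau$ in probability. Consequently

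$$
\sqrt n\Big(|u|^2-\tau-\frac1\theta\Big)=\sqrt n\,(|D|^2-\tau)+\Big[2\sqrt{\tau/\theta}\,Z_1+\frac1{\theta\sqrt n}\sum_{j\ge2}(Z_j^2-1)\Big]+o_P(1).
$$

The bracket is independent of $G$ and converges in law to $N(0,4\tau/\theta+2/\theta^2)$. Dividing characteristic functions and using (12) gives $\sqrt n\,(|D|^2-\tau)\Rightarrow N(0,2\tau^2)$. This proves (i), because $\frac4{n^2}\sum_i(d_i-\bar d)^2=(1-1/n)^2|D|^2$.

*Proof of (ii).* We use the invariance principle for exchangeable variables [12, Theorem 24.2]. It concerns exchangeable $X_{n1},\dots,X_{nn}$ for which, in probability,

$$\sum_iX_{ni}\to0,\qquad \sum_iX_{ni}^2\to1,\qquad \max_i|X_{ni}|\to0.$$

It states that their partial-sum process converges in law to a Brownian bridge. The third condition also makes linear interpolation negligible.

Take $X_{ni}=D_i/\sqrt\tau$. These variables are exchangeable and sum to $0$, and the second condition was proved above. For the third, note that $\mathbb E\sum_i\eta_i^4=O(1/n)$, and that $\mathbb E_s\sum_iu_i^4=O(1/n)$ for $s\in I$. In case (b) the latter also holds for $s\in-I$, by symmetry. Lemma 1 now gives

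$$\max_i|D_i|\le\max_i|u_i|+\max_i|\eta_i|\to0$$

in probability. ∎
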